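\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Kbar}{\overline{\mathcal K}(d+1)}
\newcommand{\tw}{S^{d-1}\mathbin{\tilde\times}S^1}

\begin{document}

\title{\bf A short proof of a construction principle for tight triangulations of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\bigskip

\noindent{\bf Abstract}

\smallskip
{\small A triangulated manifold is tight if the homology of each of its induced subcomplexes injects into its own. Burton, Datta, Singh and Spreer found a scheme for constructing such triangulations. From it they obtained $2^{d-1}\lfloor d/2\rfloor!\,\lfloor (d-1)/2\rfloor!$ non-isomorphic tight triangulations of one $d$-manifold, for every $d\geq 2$.

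We give a short, self-contained proof of both results. The facets are written as translates of blocks of consecutive letters in words over a cyclic group. Listing the differences within these blocks then builds the star of a vertex as a stacked ball, one new vertex at a time. The same description decides orientability for every output of the scheme, and separates the isomorphism classes in the family.}

\bigskip
\noindent{\small{\em MSC 2020\,:} 57Q15, 05E45.

\noindent{\em Keywords:} Tight triangulation; Stacked ball; Neighbourly complex; Handlebody; Cyclic symmetry.}

\bigskip
\hrule

\section{Introduction}

A half space cuts a convex body in a piece with trivial homology. Tightness asks the nearest thing possible of a space with non-trivial topology: a cycle in the piece may bound in the whole space only if it already bounds in the piece. For a simplicial complex the pieces are the induced subcomplexes \cite{Ku95}. K\"uhnel and Lutz \cite{KL} conjectured that a tight triangulation has the fewest faces, in every dimension, among all triangulations of its manifold. What is known about existence depends on the dimension.

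\begin{itemize}
\item A closed triangulated surface is tight exactly when its graph is complete. The solution of the map colour problem therefore supplies infinitely many examples \cite{Ri}.

\item A closed triangulated $3$-manifold is tight exactly when it is neighbourly and stacked, by a theorem of Bagchi, Datta and Spreer \cite{BDS}.

\item In every dimension $d\geq 2$ there are K\"uhnel's sphere bundle on $2d+3$ vertices \cite{Ku86} and two examples on $d^2+5d+5$ vertices due to Datta and Singh \cite{DS}.
\end{itemize}

Burton, Datta, Singh and Spreer \cite{BDSS} extended the last two constructions to a general principle \cite[Theorems 3.4 and 3.7]{BDSS}. They deduced that one connected sum of sphere bundles in each dimension has superexponentially many tight triangulations \cite[Theorem 4.4]{BDSS}. We reprove these theorems in full, as Theorems~\ref{thm:principle}, \ref{thm:topology} and~\ref{thm:family} below.

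The proof in \cite{BDSS} encodes a complex by a family of subgraphs of its dual graph. It shows that these are pairwise intersecting trees and counts the trees through each node and edge. A lemma on labelled oriented trees then leads to a criterion from \cite{DS}. For the large family, the required covering condition is reduced by a sequence of moves to a case computed in \cite{DS}. Tightness and the topological type are taken from \cite{Ba,BDS,DM,Ef,Mu}.

We work with the facets themselves, written as translates of windows in words over $\ZZ_n$. The hypothesis of the principle says that a certain list of differences contains each element of $\ZZ_n$ once. Our main observation is that {\em this list is an order in which to stack the star of the vertex $0$}. This replaces all the work on trees. For the large family, the covering condition follows from one division with remainder, and a radial path in the dual graph spells out the word. The latter fact shows that different words give non-isomorphic complexes, a step which is not written out in the proof of \cite[Theorem 4.4]{BDSS}. We also prove the tightness criterion that we need. The only results used without proof are the Mayer--Vietoris sequence and textbook PL topology.

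The complexes are those of \cite{BDSS}, and several ingredients have precedents. Facets made of consecutive terms go back to \cite{Ku86}. The count of differences, and the identity behind \eqref{eq:reflect}, occur in the proofs of Lemmas 3.2 and 4.1 of \cite{BDSS}. The idea that neighbourliness forces a new vertex at each step underlies \cite[Lemmas 2.1 and 4.1]{DS} and the labelling argument of \cite{Si,BDSS}. Dual graphs are used to study automorphisms in \cite{DS}. All statements in Section~\ref{sec:prelim} are known.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}

Complexes are finite, and $d\geq 2$ throughout. We write $X[W]$ for the subcomplex of $X$ induced on a set $W$ of vertices, and $\lk_X(x)$ for the link of a vertex $x$. The {\em star} of $x$ is the subcomplex generated by the facets containing $x$. A complex is {\em neighbourly} if any two vertices span an edge. The nodes of the {\em dual graph} $\Gamma(X)$ of a pure complex are its facets, two being adjacent if they share a face of codimension one. The non-orientable $S^{d-1}$-bundle over the circle is denoted by $\tw$.

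\subsection{Stacked balls and stacked manifolds}

A {\em stacked $r$-ball} is built from an $r$-simplex by repeatedly adding a facet $R\cup\{v\}$, where $R$ is a boundary $(r-1)$-face and $v$ is a new vertex. It is a PL ball. Its interior $(r-1)$-faces are the faces $R$ used in the construction.

\begin{lemma}\label{lem:ball}
Let $B$ be a stacked $d$-ball. Then
\begin{enumerate}[(a)]
\item all faces of dimension at most $d-2$ lie in $\partial B$;
\item every set of pairwise adjacent vertices is a face;
\item $H_j(B[W])=0$ for all $W$ and all $j\geq 1$, with any coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
All three hold for a simplex and survive the addition of $R\cup\{v\}$. For (a), only $R$ and $R\cup\{v\}$ become interior. For (b), a set of pairwise adjacent vertices which contains $v$ lies in $R\cup\{v\}$. For (c), if $v\in W$ then $B[W]$ gains either an isolated point or a cone over the simplex $R\cap W$.
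\end{proof}

Let $\Kbar$ be the class of complexes whose vertex links are stacked $d$-balls. A member $N$ is a PL $(d+1)$-manifold with boundary, and $\lk_{\partial N}(x)=\partial\lk_N(x)$. By Lemma~\ref{lem:ball}(a), $N$ is {\em stacked}, meaning that
\begin{equation}\label{eq:skel}
\text{$N$ and $\partial N$ have the same faces of dimension at most $d-1$.}
\end{equation}

\begin{prop}[cf.\ Datta--Murai \cite{DM}, Murai--Nevo \cite{MN}]\label{prop:stacked}
Let $N\in\Kbar$ be connected.
\begin{enumerate}[(a)]
\item Let $\Gamma(N)$ have $f$ nodes and $e$ edges, and put $g=e-f+1$. Then $\partial N$ triangulates $(S^{d-1}\times S^1)^{\#g}$ if $N$ is orientable, and $(\tw)^{\#g}$ otherwise.
\item If $d\geq 3$, then a set of vertices is a face of $N$ if and only if all its subsets of size at most three are faces of $\partial N$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The handle decomposition dual to a PL triangulation has one handle of index $i$ for each interior face of codimension $i$ \cite[Chapter 6]{RS}. By \eqref{eq:skel}, it consists here of $f$ handles of index $0$ and $e$ of index $1$. So $N$ is a ball with $g$ handles of index $1$ attached, and the boundary of such a handlebody is as stated.

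(b) By \eqref{eq:skel}, $N$ and $\partial N$ have the same edges and triangles. This gives ``only if''. Conversely, let $F$ have the stated property and let $x\in F$. The vertices of $F\setminus\{x\}$ are pairwise adjacent in $\lk_N(x)$, so $F\in N$ by Lemma~\ref{lem:ball}(b).
\end{proof}

\subsection{Tight and tight-neighbourly triangulations}

Let $\FF$ be a field. A connected complex $X$ is {\em $\FF$-tight} if $H_j(X[W];\FF)\to H_j(X;\FF)$ is injective for all $W$ and $j$. It is {\em tight} if this holds for $\FF=\ZZ_2$. A closed $n$-vertex manifold $M$ of dimension $d\geq 3$ is {\em tight-neighbourly} if $\binom{n-d-1}{2}=\binom{d+2}{2}\beta_1(M;\ZZ_2)$.

The proof below is the usual vertex-by-vertex argument of polyhedral Morse theory, followed by an elementary case of duality (compare \cite{Ku95}). The use of Lemma~\ref{lem:ball}(c) follows \cite{Ba}.

\begin{prop}[Bagchi \cite{Ba}, Effenberger \cite{Ef}, Bagchi--Datta \cite{BD}]\label{prop:tight}
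If $N\in\Kbar$ is neighbourly, then $N$ is $\FF$-tight for every field $\FF$, and $M=\partial N$ is tight.
\end{prop}

\begin{proof}
By \eqref{eq:skel}, $M$ is neighbourly too. This settles $j=0$ for both complexes.

For $x\notin W$, the complex $N[W\cup\{x\}]$ arises from $N[W]$ by attaching a cone over $\lk_N(x)[W]$. By Lemma~\ref{lem:ball}(c) and Mayer--Vietoris, this inclusion is injective on $H_j$ for $j\geq 1$. Adding the missing vertices one by one shows that $N$ is $\FF$-tight.

For $j\leq d-2$, the maps for $M$ are those for $N$, by \eqref{eq:skel}. For $j=d$ there are no non-zero boundaries. Finally, let a $(d-1)$-cycle of $M[W]$ be the boundary mod $2$ of a set $C$ of facets of $M$. If $x\notin W$, then no $(d-1)$-face through $x$ lies in $\partial C$. The sphere $\lk_M(x)$ has a connected dual graph, so $C$ contains either all or none of the facets through $x$. Any two vertices lie in a common facet, so the same alternative holds for every $x\notin W$. Hence $C$ or its complement lies in $M[W]$, and these have the same boundary.
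\end{proof}

\section{Constructing tight handlebodies from words}

Fix $k\geq 0$ and the odd number $n=(d+1)((d+2)k+2)+1$. Let $m_0,\dots,m_k$ be invertible elements of $\ZZ_n$, and put
\[
A_i=\{0,m_i,2m_i,\dots,(d+1)m_i\}.
\]

\subsection{The facets and a candidate for the dual graph}

For $1\leq i\leq k$, choose a word
\[
w^i=(w^i_{-d-1},\dots,w^i_{-1},\,w^i_0,\,w^i_1,\dots,w^i_{d+1}),\qquad w^i_0=0,
\]
whose first $d+2$ letters list $A_{i-1}$ and whose last $d+2$ letters list $A_i$. A {\em window} is the set formed by $d+2$ consecutive letters. The last window of $w^i$ is the first window of $w^{i+1}$. Sliding a window through the words in turn therefore gives a single sequence of sets
\[
F_0=A_0,\ F_1,\ \dots,\ F_{d+1}=A_1,\ \dots,\ F_{(d+1)k}=A_k,
\]
all of which contain $0$. For $k=0$ the sequence consists of $A_0$ alone.

\begin{defn}
Let $N$ be the complex on $\ZZ_n$ generated by all translates $F_t+j$. Let $G$ be the graph with one node $(t,j)$, carrying the set $F_t+j$, for each $0\leq t\leq (d+1)k$ and $j\in\ZZ_n$. Its edges are of two kinds:
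\begin{enumerate}[(i)]
\item $(t,j)$ is joined to $(t+1,j)$, which gives $n$ {\em radial paths};
\item $(t,j)$ is joined to $(t,j+m_i)$ if $t=(d+1)i$, which gives $k+1$ cycles of length $n$, the {\em rings}.
\end{enumerate}
\end{defn}

\subsection{The construction principle}

\begin{theorem}[Burton--Datta--Singh--Spreer {\cite[Theorem 3.4]{BDSS}}]\label{thm:principle}
Suppose that
\begin{enumerate}[(A)]
\item every non-zero element of $\ZZ_n$ is a difference of two elements of some $F_t$;
\item for each $0\leq i\leq k$ the following are distinct: $0$, $(d+1)m_i$, the last letter of $w^i$ (if $i>0$), and the first letter of $w^{i+1}$ (if $i<k$).
\end{enumerate}
Then $N$ is a neighbourly member of $\Kbar$, and $(t,j)\mapsto F_t+j$ is an isomorphism from $G$ to $\Gamma(N)$.
\end{theorem}

\begin{proof}
Condition (A) says that $N$ is neighbourly. The differences within the sets $F_t$ are
\begin{equation}\label{eq:list}
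\begin{aligned}
&0,\quad \pm\ell m_i &&(0\leq i\leq k,\ \ 1\leq \ell\leq d+1),\\
&\pm(w^i_q-w^i_{-p}) &&(1\leq i\leq k,\ \ p,q\geq 1,\ \ p+q\leq d+1).
\end{aligned}
\end{equation}
This list has $1+2(d+1)(k+1)+d(d+1)k=n$ entries. By (A), they are all distinct.

In particular no word repeats a letter. So every node carries $d+2$ vertices, and a step along an edge of $G$ exchanges one of them. Up to translation, the steps away from a node on a ring drop the vertices named in (B). The two steps away from any other node drop the two ends of its window. Hence
\begin{equation}\label{eq:faces}
\text{a node shares different $d$-faces with its different neighbours.}
\end{equation}

We now visit the nodes whose sets contain $0$. These are the nodes $(t,-a)$ with $a\in F_t$.
\begin{enumerate}[(1)]
\item Start with $F_0$ and pass through $F_1,\dots,F_{(d+1)k}$. This brings in $0$ and the vertices $\ell m_i$.
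\item For each $i$, go from $A_i$ along its ring through $A_i-m_i,\dots,A_i-(d+1)m_i$. This brings in the vertices $-\ell m_i$.
\item For each word $w$ and each letter $a=w_{-p}$ with $p\geq 1$, the first window of $w-a$ was visited in (2). Slide it to the right for as long as it contains $0$. This brings in $w_q-w_{-p}$ for $1\leq q\leq d+1-p$. Likewise, for $a=w_q$ with $q\geq 1$, slide the last window of $w-a$ to the left. This brings in $w_{-p}-w_q$ for $1\leq p\leq d+1-q$.
\end{enumerate}
Step (1) covers the nodes with $a=0$, step (2) the remaining nodes on rings, and step (3) all the others. Each node is visited once, and each after the first is reached from an earlier neighbour, its {\em parent}. The vertices brought in are the entries of \eqref{eq:list}, each taken once. Thus every facet after the first consists of a $d$-face $R$ of its parent and a {\em new} vertex.

Suppose that the facets visited so far form a stacked ball. Its interior $d$-faces are those already shared by a parent and a child, and each lies in just those two facets. By \eqref{eq:faces}, the next face $R$ is not among them, so adding the next facet gives a stacked ball again. Hence the star of $0$ is a stacked $(d+1)$-ball. Deleting $0$ from every facet shows that $\lk_N(0)$ is a stacked $d$-ball. By translation, $N\in\Kbar$.

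Finally, if the sets of two distinct nodes have at least $d+1$ common vertices, translate one of these vertices to $0$. The two sets are then distinct facets of the stacked ball above, and the nodes are parent and child. This identifies $G$ with $\Gamma(N)$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 3.7]{BDSS}}]\label{thm:topology}
Assume (A) and (B), and put $g=kn+1$. Then $N$ and $\partial N$ are tight, and $\ZZ_n$ acts vertex-transitively on both. The complex $\partial N$ triangulates $(S^{d-1}\times S^1)^{\#g}$ if $d$ is even, and $(\tw)^{\#g}$ if $d$ is odd. Moreover $g=\binom{n-d-1}{2}/\binom{d+2}{2}$, so $\partial N$ is tight-neighbourly for $d\geq 3$.
\end{theorem}

\begin{proof}
Tightness follows from Theorem~\ref{thm:principle} and Proposition~\ref{prop:tight}, and $\ZZ_n$ acts by translation. The graph $G$ has $kn$ more edges than nodes. The second formula for $g$ follows from $n-d-1=(d+2)((d+1)k+1)$ and $n-d-2=(d+1)((d+2)k+1)$. By Proposition~\ref{prop:stacked}(a), it remains to decide whether $N$ is orientable.

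Order the facets on a ring as $\langle j,j+m_i,\dots,j+(d+1)m_i\rangle$. The common face of two consecutive facets arises by deleting the first vertex of one and the last vertex of the other, so its incidence numbers are $1$ and $(-1)^{d+1}$. If $d$ is odd, the signs of a coherent orientation would have to alternate around the ring. This is impossible because $n$ is odd. If $d$ is even, every translation-invariant orientation of a ring is coherent. So we may orient $F_0,F_1,F_2,\dots$ in turn, each coherently with its predecessor, and translate. This orients $N$.
\end{proof}

\begin{remark}\label{rem:dictionary}
Here is the translation into the notation of \cite{BDSS}. A deck $\mathcal D$ consists of permutations $\sigma_i,\tau_i$ of $\{0,\dots,d\}$, for $1\leq i\leq k$. Decks correspond bijectively to our choices of words by
\[
w^i_{\tau_i(r)-d-1}=(r+1)m_{i-1},\qquad w^i_{d+1-\sigma_i(r)}=(r+1)m_i\qquad(0\leq r\leq d).
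\]
Then \eqref{eq:list} is the span $\operatorname{sp}(\mathcal D)$, so (A) is hypothesis (i) of \cite[Theorem 3.4]{BDSS}. Hypotheses (ii) and (iii) say that $\sigma_i^{-1}(0)\neq\tau_{i+1}^{-1}(0)$ for $1\leq i<k$, and that no $\sigma_i$ or $\tau_i$ sends $d$ to $0$. This is (B). By \cite[Definition 3.1]{BDSS}, the node $v_t(j)$ lies in $\mathcal DT_x$ exactly when $j-x\in F_t$. Thus the complex $\mathcal K(G,\mathcal DT)$ has facets $j-F_t$, and $x\mapsto -x$ maps it onto $N$.
\end{remark}

\section{Results}

\subsection{Superexponentially many tight $d$-manifolds}

Put $c=d+2$ and take $k=1$, so that $n=c^2+c-1$. Let $m_0=c$ and $m_1=1$; note that $c(c+1)=1$ in $\ZZ_n$. Let $\mathcal W$ be the set of words
\[
w=(c,\,cx_d,\dots,cx_1,\,0,\,y_1,\dots,y_d,\,1),
\]
where $(x_1,\dots,x_d)$ and $(y_1,\dots,y_d)$ are orderings of $\{2,\dots,d+1\}$ such that $x_1=2$ and
\begin{equation}\label{eq:sym}
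x_p+x_{d+2-p}=c+2\quad(2\leq p\leq d),\qquad y_q+y_{d+1-q}=c+1\quad(1\leq q\leq d).
\end{equation}
Write $N_w$ for the complex defined by $w$. These are the complexes of \cite[Lemma 4.1]{BDSS}, where the permutation $\beta$ orders the multiples of $c$, as in the proof given there.

\begin{lemma}\label{lem:cover}
Every $w\in\mathcal W$ satisfies (A) and (B).
\end{lemma}

\begin{proof}
The first and last letters are $m_0$ and $m_1$, so (B) holds. For (A) it suffices, after a change of sign, to treat $1\leq z\leq (n-1)/2\leq c(c-1)$. Write $z=cx-y$ with $1\leq x\leq d+1$ and $0\leq y\leq d+1$.

If $y=0$, then $z\in A_0$. If $x=1$ and $y\geq 1$, then $z\in A_1$. If $x\geq 2$ and $y=1$, then $n-z=c(c+1-x)\in A_0$. In the remaining case $z=cx_p-y_q$ with $1\leq p,q\leq d$. These two letters share a window if $p+q\leq d+1$. Otherwise $p\geq 2$, and $p'=d+2-p$ and $q'=d+1-q$ satisfy $p'+q'\leq d+1$. So $cx_{p'}$ and $y_{q'}$ share a window, and by \eqref{eq:sym}
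\begin{equation}\label{eq:reflect}
cx_{p'}-y_{q'}=c(c+2)-(c+1)-z=n-z.
\end{equation}
In every case $z$ is a difference within a window.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $w,w'\in\mathcal W$ and $\partial N_w\cong\partial N_{w'}$, then $w=w'$.
\end{lemma}

\begin{proof}
Let $d\geq 3$. By Proposition~\ref{prop:stacked}(b), an isomorphism $\phi$ of the boundaries is an isomorphism $N_w\to N_{w'}$, so it induces an automorphism of $G$. The two rings are the components of the subgraph induced on the nodes of degree three. Hence $\phi$ permutes the radial paths, either keeping the direction of all of them or reversing all of them.

The $j$th radial path spells the word $w+j$: list the vertices dropped along the path, then the vertex common to all its facets, then the vertices brought in. So $\phi$ sends $w+j$, letter by letter, to a translate of $w'$ or of its reverse. Comparing middle letters, we find a single sign $\varepsilon=\pm1$ such that
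\[
\phi(j+w_s)=\phi(j)+w'_{\varepsilon s}\qquad\text{for all $j$ and $s$.}
\]
Both words begin with $c$ and end with $1$. If $\varepsilon=-1$, then $\phi(j+1)=\phi(j)+c$ and $\phi(j+c)=\phi(j)+1$ for all $j$. This gives $c^2=1$ in $\ZZ_n$, whereas $1<c^2<n$. Thus $\varepsilon=1$ and $\phi(j+1)=\phi(j)+1$. So $\phi$ is a translation, and $w=w'$.

For $d=2$ we have $n=19$, and there are just two words, $(4,12,8,0,y_1,y_2,1)$ with $(y_1,y_2)=(2,3)$ or $(3,2)$. The boundary triangles are the translates of
\[
\{0,1,3\},\ \{0,4,12\},\ \{2,3,8\},\ \{y_1,8,12\},\ \{0,y_1,12\},\ \{0,y_2,8\}.
\]
The link of the edge $\{0,z\}$ is a pair of vertices. Their difference, up to sign, is as follows.
\[
\begin{array}{c|ccccccccc}
z&1&2&3&4&5&6&7&8&9\\ \hline
(y_1,y_2)=(2,3)&3&6&7&1&2&9&2&7&8\\
(y_1,y_2)=(3,2)&3&9&8&2&9&3&1&6&8
\end{array}
\]
So $7\cdot 19$ pairs of vertices occur as links of edges in the first surface, and $6\cdot 19$ in the second. The surfaces are therefore not isomorphic.
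\end{proof}

\begin{theorem}[Burton--Datta--Singh--Spreer {\cite[Theorem 4.4]{BDSS}}]\label{thm:family}
Let $d\geq 2$ and $g=(d+2)(d+3)=\binom{(d+1)(d+3)+1}{2}/\binom{d+2}{2}$. The manifold $(S^{d-1}\times S^1)^{\#g}$ for even $d$, and the manifold $(\tw)^{\#g}$ for odd $d$, has at least
\[
2^{d-1}\,\lfloor d/2\rfloor!\,\lfloor (d-1)/2\rfloor!
\]
pairwise non-isomorphic tight triangulations.
\end{theorem}

\begin{proof}
We have $g=n+1$. By Lemmas~\ref{lem:cover} and~\ref{lem:distinct} and Theorem~\ref{thm:topology}, the complexes $\partial N_w$ with $w\in\mathcal W$ are pairwise non-isomorphic tight triangulations of the stated manifold.

It remains to count $\mathcal W$. Each condition in \eqref{eq:sym} asks for an ordering of $r$ consecutive integers in which opposite positions hold opposite values, where $r=d-1$ for $(x_2,\dots,x_d)$ and $r=d$ for $(y_1,\dots,y_d)$. Such an ordering is obtained by matching the $\lfloor r/2\rfloor$ pairs of values with the pairs of positions, and then ordering each pair. This can be done in $2^{\lfloor r/2\rfloor}\lfloor r/2\rfloor!$ ways. Since $\lfloor d/2\rfloor+\lfloor (d-1)/2\rfloor=d-1$, the product of the two counts is the stated number.
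\end{proof}

\subsection{A sporadic example}

Theorems~\ref{thm:principle} and~\ref{thm:topology} also apply to the examples found by computer in \cite{BDSS}, and their hypotheses can be checked by hand. For instance, the $49$-vertex example of \cite[Section 4.2]{BDSS} has $d=3$, $k=2$ and $(m_0,m_1,m_2)=(41,20,1)$. By Remark~\ref{rem:dictionary}, its words are
\[
w^1=(33,41,17,25,0,31,40,20,11),\qquad w^2=(20,11,40,31,0,4,3,1,2).
\]
Up to sign, the multiples of the $m_i$ in \eqref{eq:list} are $8,16,24,17$, then $20,9,11,18$, then $1,2,3,4$. The first word adds $6,15,5,14,23,10$ and the second adds $22,21,19,13,12,7$. These are the numbers $1,\dots,24$, which gives (A). The three lists in (B) are $(0,17,33)$, $(0,31,11,20)$ and $(0,4,2)$. Hence $\partial N$ is a tight triangulation of $(S^2\mathbin{\tilde\times}S^1)^{\#99}$.

\end{document}
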